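\documentclass[aps,pre,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Hs}{\mathcal H}
\newcommand{\Ss}{\mathcal S}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Dom}{\operatorname{Dom}}

\begin{document}

\title{On the nonlinear non-stationary generalized Langevin equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Coarse-grained observables are recorded along bundles of trajectories that are often
far from stationary. Meyer, Voigtmann and Schilling showed that such an observable
obeys a linear generalized Langevin equation with a two-time memory kernel. The
nonlinear counterpart of this equation, which contains the potential of mean force,
rests on an orthogonal dynamics whose uniqueness is a largely open problem even in
equilibrium. We construct the nonlinear equation and its fluctuation-dissipation
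relation for any observable whose velocity is continuous in mean square. For a large
class of driven systems with non-Gaussian, non-equilibrium initial conditions we prove
that the equation is unique, that its kernel is smooth in the observable, and that it
holds on every trajectory. In equilibrium we prove uniqueness for nondegenerate
configurational reaction coordinates, with singular potentials such as the
Lennard-Jones potential allowed. We also give a convergent construction of the kernel
from two-time statistics. Finally, we show that uniqueness is false in general: it
fails for a quadratic observable of one harmonic oscillator.
\end{abstract}

\maketitle

\subsection*{Introduction}

Take a classical many-body system, prepare it in some ensemble of microstates, and
record a set of observables $A_t=(A^1_t,\dots,A^d_t)$ along each of the resulting
trajectories. This is how data arise when a coarse-grained model is built from
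molecular dynamics, or when a single molecule is pulled repeatedly. Neither the
ensemble nor the forces need be stationary, and one would like to know which equation
of motion $A_t$ obeys.

For a linear description the answer is known. Building on the projection methods of
Zwanzig, Mori and Grabert \cite{zwanzig,mori,grabert}, Meyer, Voigtmann and Schilling
\cite{mvs17} derived a generalized Langevin equation (GLE) with a two-time kernel,
together with a relation of the type of a fluctuation-dissipation theorem (FDT). The
result was later extended to driven systems \cite{mvs19,vrugt} and proved by means of
Volterra equations \cite{wzs}.

In that equation the drift is linear even if the observable crosses a barrier, and the
fluctuating force is merely uncorrelated with the initial value. Both limitations
disappear if one projects onto \emph{all} functions of the observable. The resulting
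equations are widely used in equilibrium \cite{zwanzig,chk,hijon,vroylandt}.
Non-stationary versions have been derived formally \cite{kawai,glatzel}, and
time-dependent conditional expectations also appear in ref.~\cite{stauffer}.

The formal derivations take the so-called orthogonal dynamics for granted. The
rigorous results known to us concern a fixed projection. Givon, Hald and Kupferman
\cite{ghk} proved that weak solutions exist for stationary Hamiltonian systems, and
Widder \cite{w1} extended this to quasicontraction semigroups. Uniqueness is listed as
an open problem in refs.~\cite{ws,w1}, and so is regularity in ref.~\cite{w1}.
Existence and uniqueness have since been obtained on Gaussian spaces \cite{w2}.

In this article we project with the conditional expectation of the actual, evolving
ensemble. We show that the nonlinear GLE and its FDT always exist
(Theorem~\ref{t:ex}). We prove uniqueness and regularity for smooth driven systems far
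from equilibrium (Theorem~\ref{t:neq}), and uniqueness for equilibrium systems with
singular potentials (Theorem~\ref{t:eq}). The general uniqueness question, however,
has a negative answer (Theorem~\ref{t:no}). No separation of time scales is assumed
anywhere.

\subsection*{The linear case: a brief reminder}

We regard the bundle of trajectories as a probability space, write $\av{\cdot}$ for
its average, and let $\Hs$ be the real Hilbert space of square-integrable random
variables. For a scalar observable, the equation of ref.~\cite{mvs17} and its FDT read
\begin{equation}\label{lin}
\dot A_t=\omega(t)A_t+\int_s^t K(t,\tau)A_\tau\,d\tau+\eta_s(t),\qquad
K(t,\tau)=-\frac{\av{\eta_\tau(t)\,\eta_\tau(\tau)}}{\av{A_\tau^2}} .
\end{equation}
The same kernel serves for every reference time $s$, and $\av{A_s\eta_s(t)}=0$. At
fixed $t$, the curve $u_\tau=\eta_\tau(t)$ therefore stays orthogonal to $A_\tau$,
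while its derivative is parallel to $A_\tau$. If $P^{\rm lin}_\tau$ is the orthogonal
projector onto $A_\tau$, these two properties give
$\dot u_\tau=-\dot P^{\rm lin}_\tau u_\tau$. This is Kato's parallel transport
\cite{kato}, and it is well posed because $\dot P^{\rm lin}_\tau$ is bounded. For a
conditional expectation the derivative of the projector is in general unbounded. We
shall keep the two properties and dispense with the derivative.

\subsection*{A conditional projection operator for bundles of trajectories}

Let $A_t$, $0\le t\le T$, take values in a product $X$ of $d$ lines or circles. We
assume throughout that the trajectories of $A$ are absolutely continuous and that
$t\mapsto\dot A_t$ is continuous in mean square. The underlying dynamics may be
driven, thermostatted or stochastic. We write $\bar\rho_t$ for the distribution of
$A_t$ and define
\begin{equation}
P_tw=\av{w\,|\,A_t},\qquad Q_t=1-P_t,\qquad b_t(A_t)=P_t\dot A_t,\qquad
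\xi_t=Q_t\dot A_t .
\end{equation}
The equation we are after is
\begin{equation}\label{gle}
\dot A_t=b_t(A_t)+\int_s^t M(t,\tau,A_\tau)\,d\tau+\eta_s(t),\qquad
\av{\eta_s(t)\,|\,A_s}=0,
\end{equation}
with one kernel $M$ for all $s$. Note that $\eta_t(t)=\xi_t$.

In general the memory integral has to be read as an improper one. Fix $t$. Let
$\mathcal E\subset L^2([0,t];\Hs)$ consist of the processes $g_\tau=m(\tau,A_\tau)$
with measurable $m$, and put $(Ig)_\tau=\int_\tau^tg_\sigma\,d\sigma$. Let
$\mathcal K=\Hs\oplus L^2([0,t];\Hs)$, where the first summand holds the value at
$\tau=0$. We call $u\in\mathcal K$ a \emph{solution with end value} $w\in Q_t\Hs$ if
\begin{itemize}
\item[(i)] $P_\tau u_\tau=0$ for $\tau=0$ and for almost all $\tau$;
\item[(ii)] $w-u$ lies in the closure of $I\mathcal E$ in $\mathcal K$.
\end{itemize}
Taking for $w$ the components of $\xi_t$ and setting $\eta_\tau(t)=u_\tau$ gives
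eqn.~(\ref{gle}), with a memory term that is a mean-square limit of ordinary memory
integrals.

A \emph{test curve} is a $\varphi\in H^1([0,t];\Hs)$ with $P_\tau\varphi_\tau=0$ for
all $\tau$.

\begin{lemma}\label{l:weak}
Condition (ii) holds if and only if, for all test curves,
\begin{equation}\label{weak}
\av{w\varphi_t}=\av{u_0\varphi_0}+\int_0^t\av{u_\tau\dot\varphi_\tau}\,d\tau .
\end{equation}
\end{lemma}

\begin{proof}
Every element of $\mathcal K$ can be written as $(\varphi_0,\dot\varphi)$ with
$\varphi\in H^1([0,t];\Hs)$. Its scalar product with $Ig$ is
$\int_0^t\av{g_\sigma\varphi_\sigma}d\sigma$. This vanishes for all $g\in\mathcal E$
exactly when $P_\sigma\varphi_\sigma=0$ for almost all $\sigma$. The latter then holds
for all $\sigma$, since $\av{f(A_\sigma)\varphi_\sigma}$ is continuous for bounded
continuous $f$. Thus the test curves form the orthogonal complement of $I\mathcal E$,
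and eqn.~(\ref{weak}) says that $w-u$ is orthogonal to them.
\end{proof}

\begin{theorem}\label{t:ex}
For every $t$ and every $w\in Q_t\Hs$ there is a solution with
$\|u_\tau\|\le\|w\|$.
\end{theorem}

\begin{proof}
The orthogonal projector $\mathcal P$ onto $\mathcal E$ acts as $P_\tau$ at almost
every time $\tau$. For $\epsilon>0$, consider
\begin{equation}\label{pen}
u^\epsilon+\epsilon^{-1}I\mathcal Pu^\epsilon=w .
\end{equation}
Since $\|(I\mathcal Pg)_\tau\|\le\int_\tau^t\|g_\sigma\|d\sigma$, Picard iteration
yields a unique $u^\epsilon$. It obeys
$\dot u^\epsilon_\tau=\epsilon^{-1}P_\tau u^\epsilon_\tau$, and therefore
\begin{equation}\label{energy}
\|u^\epsilon_\tau\|^2+\frac2\epsilon\int_\tau^t\|P_\sigma u^\epsilon_\sigma\|^2d\sigma
=\|w\|^2 .
\end{equation}
By Lemma~\ref{l:weak}, $u^\epsilon$ satisfies eqn.~(\ref{weak}). This remains true if
$u_0^\epsilon$ is replaced by $Q_0u_0^\epsilon$. Take a weak limit of
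$(Q_0u^\epsilon_0,u^\epsilon)$ in $\mathcal K$ along a sequence $\epsilon\to0$. It
satisfies eqn.~(\ref{weak}) and the norm bound. It satisfies (i) because
$\mathcal Pu^\epsilon\to0$ by eqn.~(\ref{energy}).
\end{proof}

We call the GLE \emph{well posed} if there are linear isometries $G_{\tau,t}$ of
$Q_t\Hs$ onto $Q_\tau\Hs$, with $G_{s,\tau}G_{\tau,t}=G_{s,t}$, such that
$\tau\mapsto G_{\tau,t}w$ is the only solution with end value $w$. The fluctuating
force is then $\eta_s(t)=G_{s,t}\xi_t$.

\subsection*{Uniqueness far from equilibrium}

Let phase space be $X\times Y$, where $Y$ is again a product of lines and circles.
Write $z=(x,y)$, and let the observable be $A_t=x(t)$. We denote by $|x|$ and $|z|$ the
norms of the non-periodic coordinates, put $r(x)=(1+|x|^2)^{1/2}$, and write $\Ss$ for
the Schwartz functions on $X\times Y$. The dynamics is $\dot z=F_t(z)$. We assume that
$F$ is smooth in $(t,z)$, that all its $z$-derivatives of order at least one are
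bounded, and that the initial density satisfies $0<\sqrt{\rho_0}\in\Ss$.

\begin{theorem}\label{t:neq}
Suppose in addition that one of the following holds.
\begin{itemize}
\item[(a)] The velocity of the non-periodic components of $x$ is bounded by
$c\,r(x)$, uniformly in $y$ and $t$.
\item[(b)] $\rho_t=h_t(z)\gamma_X(x)\gamma_Y(y)$, where $\gamma_X,\gamma_Y$ are
Gaussian (uniform on the circles), and $\log h_t$ and each of its $z$-derivatives are
bounded uniformly in $t$.
\end{itemize}
Then the GLE is well posed. The kernel $M(t,\tau,a)$ is continuous, and it is smooth
in $a$. Eqn.~(\ref{gle}) holds with an ordinary integral, on every trajectory, for all
$0\le s\le t\le T$.
\end{theorem}

Case (a) covers any number of particles in a periodic box with smooth forces, which
may depend on time and need not be conservative. The observable can be any set of
positions and momenta, and the particles may start, say, at different temperatures.
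Case (b) admits unbounded couplings, as in harmonic networks. For a stationary Gaussian
density it is close to the setting of ref.~\cite{w2}, and we claim no priority there.

\begin{proof}
\emph{Step 1: a skew-symmetric equation.} By Lemma~\ref{l:hyp} of the appendix,
$\sqrt{\rho_\tau}$ stays in $\Ss$, and it stays positive because it is transported by
the flow. Let $P$ be the average over $y$ at fixed $x$ with respect to $\rho_\tau$.
Let $F^x$ be the $x$-component of $F$, so that $b=PF^x$ and $\xi=F^x-b$. Consider
\begin{equation}\label{pde}
(\partial_\tau+F\cdot\nabla)u=\xi\cdot\nabla_xPu
+\bar\rho^{-1}\nabla_x\cdot\big(\bar\rho\,P(\xi u)\big).
\end{equation}
Multiply by $\rho_\tau$ and integrate over $y$. By the continuity equations for $\rho$
and $\bar\rho$, the left side becomes
$\bar\rho\,(\partial_\tau+b\cdot\nabla_x)Pu+\nabla_x\cdot(\bar\rho P(\xi u))$. As
$P\xi=0$, we find $(\partial_\tau+b\cdot\nabla_x)Pu=0$. The non-periodic components of
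$b$ grow at most linearly, so its flow is complete. Hence, if $Pu$ vanishes at one
time, it vanishes at all times. The right side of eqn.~(\ref{pde}) is then a function
$g(\tau,x)$ of $x$ alone, and along every trajectory
\begin{equation}\label{along}
\frac{d}{d\tau}u_\tau(z(\tau))=g(\tau,A_\tau).
\end{equation}

Now put $\psi=\sqrt\rho\,u$. The $L^2(dz)$ norm of $\psi$ is the $\Hs$ norm of
$u_\tau(z(\tau))$. With $e=\sqrt{\rho/\bar\rho}$, $\alpha_j=\xi^je$,
$\ell_j=\partial_{x_j}\log\sqrt{\bar\rho}$ and $(f,f')_y=\int ff'\,dy$,
eqn.~(\ref{pde}) becomes
\begin{equation}\label{psi}
\partial_\tau\psi=-F\cdot\nabla\psi-\tfrac12(\nabla\cdot F)\psi+B\psi,\qquad
B\psi=\sum_j\Big[\alpha_j(\partial_{x_j}-\ell_j)(e,\psi)_y
+e\,(\partial_{x_j}+\ell_j)(\alpha_j,\psi)_y\Big].
\end{equation}
The second term of $B$ is minus the adjoint of the first, so the whole generator is
skew-symmetric.

\emph{Step 2: smooth solutions.} In case (b), $e$ and all its $x$-derivatives are
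Schwartz functions of $y$, uniformly in $x$ and $\tau$. The same holds for $\alpha_j$.
Indeed, $\xi=\tilde F-P\tilde F$ with $\tilde F=F^x(x,y)-F^x(x,0)$, and $\tilde F$ and
its derivatives are $O(1+|y|)$. Moreover, $\ell_j/r$ is bounded with all its
derivatives. Lemma~\ref{l:hyp} thus solves eqn.~(\ref{psi}) in $\Ss$, in both
directions of time.

In case (a) these bounds hold on compact sets of $x$. We replace $\alpha_j$ by
$\chi\alpha_j$, with a smooth cutoff $0\le\chi(x)\le1$ of compact support, and apply
the lemma. For a weight $k(\tau,x)$ the solution satisfies
\begin{equation}
\frac{d}{d\tau}\int k\psi^2dz=\int(\partial_\tau k+F^x\cdot\nabla_xk)\psi^2dz
-2\int\chi\,(e,\psi)_y\,(\alpha\cdot\nabla_xk,\psi)_y\,dx .
\end{equation}
We have $(e,e)_y=1$, $|F^x\cdot\nabla\log r|\le c$ and $|\xi\cdot\nabla\log r|\le2c$.
Choose $k=\kappa(\log r\mp5c|\tau-t|)$, where $\kappa\ge0$ is a smooth step function,
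nondecreasing for the upper sign and nonincreasing for the lower sign. Then
$\int k\psi^2$ does not increase with $|\tau-t|$. The range of $\log r$ on the support
of $\psi$ therefore spreads by at most $5cT$ in either direction, whatever $\chi$ is.
For data of compact support in $x$ we take $\chi=1$ on a sufficiently large set and
obtain a solution of eqn.~(\ref{psi}) itself.

Call $v=u(z(t))\in Q_t\Hs$ \emph{regular} if $\sqrt{\rho_t}\,u\in\Ss$ and, in case
(a), $u$ has compact support in $x$. Regular vectors are dense in $Q_t\Hs$, because
they include the images under $Q_t$ of all smooth functions of compact support.
Eqn.~(\ref{psi}) carries them to regular vectors, invertibly and isometrically. By
continuity this defines isometries $G_{\tau,t}$ of $Q_t\Hs$ onto $Q_\tau\Hs$ that obey
the composition law. For regular $v$ we have $\sqrt\rho\,g=B\psi\in\Ss$, so
eqn.~(\ref{along}) shows that $G_{\tau,t}v$ is both a solution and a test curve. By
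density, $G_{\tau,t}w$ is a solution for every $w$.

\emph{Step 3: uniqueness.} Let $u$ be any solution with end value $w$. Take a regular
$v$, put $\varphi_\tau=G_{\tau,t}v$, and insert $\zeta(\tau)\varphi_\tau$ into
eqn.~(\ref{weak}), with a smooth scalar $\zeta$. Since $\dot\varphi_\tau$ is a
function of $A_\tau$, we have $\av{u_\tau\dot\varphi_\tau}=0$, and hence
\begin{equation}
\zeta(t)\av{wv}=\zeta(0)\av{u_0\varphi_0}
+\int_0^t\dot\zeta\,\av{u_\tau\varphi_\tau}\,d\tau .
\end{equation}
So $\av{u_\tau\,G_{\tau,t}v}=\av{wv}$ for $\tau=0$ and for almost all $\tau$. Letting
$v$ run through a countable dense set gives $u_\tau=G_{\tau,t}w$.

\emph{Step 4: the kernel.} In case (b) the components of $\xi_t$ are regular. In case
(a) those of $\chi_R\xi_t$ are regular, where $\chi_R(x)$ is a cutoff equal to one for
$r\le R$. By Step 2, the corresponding solutions do not change on $r<Re^{-5cT}$ when
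the cutoff is enlarged. They thus converge to a solution of eqn.~(\ref{pde}) that is
smooth in $z$ and represents $G_{\tau,t}\xi_t$. In both cases we set $M=g$ and
integrate eqn.~(\ref{along}) from $s$ to $t$, which gives eqn.~(\ref{gle}). Joint
continuity of $M$ follows from the continuous dependence in Lemma~\ref{l:hyp}.
\end{proof}

\subsection*{Uniqueness in equilibrium}

The forces in molecular models are usually singular, and Theorem~\ref{t:neq} does not
apply to them. In equilibrium, time reversal can take the place of smoothness.

For a stationary flow, let $U_t=e^{tL}$ be the unitary group that evolves the
observables, and write $P=P_0$, $Q=Q_0$. Then $P_\tau=U_\tau PU_{-\tau}$. The formal
generator of the orthogonal dynamics is the skew-symmetric operator
\begin{equation}
\Lambda=QL\qquad\text{on}\qquad\Dom\Lambda=\Dom L\cap Q\Hs .
\end{equation}
We prove the following two facts in the appendix.

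\begin{lemma}\label{l:dense}
Suppose there is an open set of full measure on which the flow field and $A$ are
smooth, the density is smooth and positive, and the Jacobian of $A$ has rank $d$. Then
$\Dom\Lambda$ is dense in $Q\Hs$.
\end{lemma}

\begin{lemma}\label{l:stat}
Let $\Dom\Lambda$ be dense in $Q\Hs$. Every skew-adjoint extension $\tilde\Lambda$ of
$\Lambda$ yields solutions $u_\tau=U_\tau e^{(t-\tau)\tilde\Lambda}U_{-t}w$. If the
closure $\bar\Lambda$ is skew-adjoint, the GLE is well posed.
\end{lemma}

\begin{theorem}\label{t:eq}
Consider a Hamiltonian flow that exists for all times for almost all initial
conditions, with a stationary density and an observable as in Lemma~\ref{l:dense}. Let
the Hamiltonian, the density and $A$ be even in the momenta. Then $\bar\Lambda$ is
skew-adjoint, the GLE is well posed, and $\eta_0(t)=e^{t\bar\Lambda}\xi_0$.
\end{theorem}

\begin{proof}
We use the off-diagonal structure familiar from Dirac operators \cite{thaller}. Split
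$\Hs=\Hs_{\rm e}\oplus\Hs_{\rm o}$ into functions that are even and odd in the
momenta. Momentum reversal anticommutes with $L$. Hence $L$ acts as a closed, densely
defined operator $J$ from $\Hs_{\rm e}$ to $\Hs_{\rm o}$, and as $-J^*$ in the other
direction. All functions of $A$ are even, so $Q\Hs=Q\Hs_{\rm e}\oplus\Hs_{\rm o}$, and
\begin{equation}
\Lambda=\begin{pmatrix}0&-QJ^*\\J_0&0\end{pmatrix},
\end{equation}
where $J_0$ is the restriction of $J$ to $\Dom J\cap Q\Hs_{\rm e}$. The operator $J_0$
is closed, and it is densely defined by Lemma~\ref{l:dense}. Since $Q$ is bounded, the
adjoint of $QJ^*:\Hs_{\rm o}\to Q\Hs_{\rm e}$ is $J_0$. The closure of $QJ^*$ is
therefore $J_0^*$. Thus $\bar\Lambda$ has the off-diagonal entries $-J_0^*$ and $J_0$,
and is skew-adjoint. Lemma~\ref{l:stat} completes the proof.
\end{proof}

No bound on the forces has entered. The theorem applies, for example, to the canonical
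ensemble of a Lennard-Jones fluid in a periodic box, with particle positions or an
interparticle distance as the observable. The observable may be nonlinear, and its
level sets may be disconnected.

\subsection*{Consequences}

\subsubsection*{A nonlinear FDT}

Take any solution $\eta_\tau(t)$, well posed or not, and kernels $M_n$ such that
$u^n=\xi_t-IM_n$ converges to it in $\mathcal K$. For smooth $f$ of compact support in
$(0,t)\times X$, an integration by parts gives
\begin{equation}
\int_0^t\av{f(\tau,A_\tau)M_n}\,d\tau
=-\int_0^t\av{(\partial_\tau f+\dot A_\tau\cdot\nabla f)\,u^n_\tau}\,d\tau
\;\longrightarrow\;-\int_0^t\av{(\xi_\tau\cdot\nabla f)\,\eta_\tau(t)}\,d\tau .
\end{equation}
The terms $\partial_\tau f$ and $b\cdot\nabla f$ have dropped out because of (i). Thus
$\bar\rho_\tau M_n$ always converges in the sense of distributions, and the limit is
\begin{equation}\label{fdt}
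\bar\rho_\tau M_i=\sum_j\partial_{a_j}\big(\bar\rho_\tau D_{ij}\big),\qquad
D_{ij}(t,\tau,a)=\av{\eta^i_\tau(t)\,\eta^j_\tau(\tau)\,|\,A_\tau=a}.
\end{equation}
Under the assumptions of Theorem~\ref{t:neq} this holds pointwise. In terms of the
instantaneous potential of mean force $W_\tau=-\log\bar\rho_\tau$, it reads
$M=\nabla\cdot D-D\,\nabla W_\tau$. The divergence form is known from formal
equilibrium theory \cite{zwanzig,chk,hijon}.

Eqns.~(\ref{gle}) and (\ref{fdt}) are the nonlinear counterparts of eqn.~(\ref{lin}).
For a centred scalar Gaussian process, uncorrelated variables are independent, and the
linear fluctuating force is a solution in our sense. Then $D$ does not depend on $a$,
and eqn.~(\ref{fdt}) gives $M=-Da/\av{A_\tau^2}$, which is the FDT of
ref.~\cite{mvs17}.

\subsubsection*{Correlations of the fluctuating force}

Suppose the GLE is well posed, and let $s\le t'\le t$. Then
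$\eta_s(t)=G_{s,t'}\eta_{t'}(t)$ and $\eta_s(t')=G_{s,t'}\xi_{t'}$. As $G_{s,t'}$ is
an isometry,
\begin{equation}
\av{\eta^i_s(t)\,\eta^j_s(t')}=\av{D_{ij}(t,t',A_{t'})} .
\end{equation}
The function $D$ thus fixes both the memory kernel and the full two-time correlation
of the fluctuating force, and the latter does not depend on the reference time.

\subsubsection*{A convergent construction of the memory kernel}

In ref.~\cite{mvs17} the kernel is built from a Taylor series, which has to be
truncated and extrapolated. The proof of Theorem~\ref{t:ex} suggests another method.
Put $w=\xi_t$ and $M^\epsilon=\epsilon^{-1}\mathcal Pu^\epsilon$, and apply $P_\tau$
to eqn.~(\ref{pen}):
\begin{equation}\label{volt}
\epsilon M^\epsilon(t,\tau,a)
+\int_\tau^t\av{M^\epsilon(t,\sigma,A_\sigma)\,|\,A_\tau=a}\,d\sigma
=\av{\xi_t\,|\,A_\tau=a}.
\end{equation}
This is a Volterra equation of the second kind, of the type used in Lavrentiev
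regularization \cite{lamm}. It is uniquely solvable and involves only two-time
statistics of the observable and its velocity.

If the GLE is well posed, $u^\epsilon=\xi_t-IM^\epsilon$ converges to the fluctuating
force in the norm of $\mathcal K$. Indeed, all weak limit points of
$(Q_0u_0^\epsilon,u^\epsilon)$ equal the unique solution, and by eqn.~(\ref{energy})
the norms do not exceed the norm of that solution. The convergence is therefore
strong, and eqn.~(\ref{energy}) then also forces $P_0u_0^\epsilon\to0$.

Whenever eqn.~(\ref{gle}) holds with a square-integrable kernel, as in case (b), we
also obtain a rate. The difference $\delta_\tau=u^\epsilon_\tau-\eta_\tau(t)$ vanishes
at $\tau=t$ and obeys
$\frac{d}{d\tau}\|\delta_\tau\|^2=\frac2\epsilon\|P_\tau\delta_\tau\|^2
-2\av{M\cdot P_\tau\delta_\tau}\ge-\frac\epsilon2\|M\|^2$. Hence
\begin{equation}
\|u^\epsilon_s-\eta_s(t)\|^2\le\frac\epsilon2\int_s^t\av{|M(t,\tau,A_\tau)|^2}\,d\tau .
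\end{equation}
The constant contains no exponential growth in $t-s$.

\subsection*{An analytic example: failure of uniqueness}

For a general orthogonal projector, $QLQ$ need not be skew-adjoint \cite{ghk}. We now
show that its closure can fail to be so for a conditional expectation with respect to
a polynomial observable. Take one harmonic oscillator in the microcanonical ensemble,
with $q=-\cos\theta$, $p=\sin\theta$, $\dot\theta=1$ and $\theta$ uniformly
distributed. Let
\begin{equation}
A=p\,(\tfrac12-q)=\tfrac12\sin\theta+\tfrac12\sin2\theta .
\end{equation}

\begin{theorem}\label{t:no}
For this system $\Lambda$ has at least two skew-adjoint extensions, and the GLE is not
well posed. The observables $e^{\lambda A}$ with real $\lambda\ne0$ define the same
projector. For all $\lambda$ outside a discrete set, two unitary orthogonal dynamics
give them fluctuating forces with different autocorrelation functions.
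\end{theorem}

\begin{proof}
Here $L=d/d\theta$, and $\Dom\Lambda$ is dense by Lemma~\ref{l:dense}. A function $u$
lies in $Q\Hs$ exactly when
\begin{equation}\label{fibre}
\sum_{\theta:\,A(\theta)=a}\frac{u(\theta)}{|A'(\theta)|}=0
\qquad\text{for almost all }a .
\end{equation}
The zeros of $A$ are $0,2\pi/3,\pi,4\pi/3$. Since $A'$ has degree two, there is one
nondegenerate critical point between each consecutive pair. Let
$\theta_c\in(\pi,4\pi/3)$ be the local maximum, with value $a_c$. We have
$0<a_c<\sqrt3/4<A(\pi/3)$. The level $a_c$ therefore contains $\theta_c$ and two
regular points $\theta_1<\theta_2$ in $(0,2\pi/3)$, with slopes $v_1>0>v_2$. Levels
with $|a|>a_c$ have two points, and levels with $|a|<a_c$ have four.

We first check that $|v_1|\ne|v_2|$. The difference $A-a_c$ is a multiple of
\[
\sin^2\tfrac{\theta-\theta_c}2\,\sin\tfrac{\theta-\theta_1}2\,
\sin\tfrac{\theta-\theta_2}2 ,
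\]
so $|v_1/v_2|=\sin^2\frac{\theta_1-\theta_c}2\big/\sin^2\frac{\theta_2-\theta_c}2$. If
this ratio were one, then $\theta_1+\theta_2=2\theta_c$ modulo $2\pi$, and $A$ would
be even about $\theta_c$. That would require $\cos\theta_c=\cos2\theta_c=0$, which is
impossible.

For small $\delta>0$, the set $\{a_c-\delta\le A\le a_c\}$ consists of three arcs. The
arc $I_1$ ends at $\theta_1$, the arc $I_2$ begins at $\theta_2$, and $I_c$ surrounds
$\theta_c$. Let $v_i(a)$ be the slope at level $a$ on $I_i$. Choose a smooth $f$ with
$f(a_c)=1$ and $f(a_c-\delta)=0$, put $h=f\,(v_1^{-2}-v_2^{-2})$, and define
\begin{equation}
u=\frac{f(A)}{A'}\ \text{ on }I_1\cup I_2,\qquad
u=-\tfrac12h(A)\,|A'|\ \text{ on }I_c,\qquad u=0\ \text{ elsewhere}.
\end{equation}
This function satisfies eqn.~(\ref{fibre}). It is Lipschitz except for jumps at
$\theta_1$ and $\theta_2$, and we write $u'$ for its derivative away from these
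points. For $\varphi\in\Dom\Lambda$,
\begin{equation}
\int u\varphi'\,d\theta=-\int u'\varphi\,d\theta
+\frac{\varphi(\theta_1)}{|v_1|}+\frac{\varphi(\theta_2)}{|v_2|}.
\end{equation}
The function $\varphi$ is continuous and obeys eqn.~(\ref{fibre}). Letting $a$
decrease to $a_c$ shows that the two boundary terms cancel. So $u\in\Dom\Lambda^*$ and
$\Lambda^*u=-Qu'$, which gives
\begin{equation}\label{flux}
\av{u\,\Lambda^*u}=-\av{uu'}
=-\frac1{4\pi}\Big(\frac1{v_1^2}-\frac1{v_2^2}\Big)\ne0 .
\end{equation}
If $\bar\Lambda$ were skew-adjoint, this number would vanish.

At least one of the deficiency spaces $N_\pm=\ker(\Lambda^*\mp1)$ is therefore
nontrivial. The reflection $\theta\mapsto-\theta$ preserves $Q\Hs$, because $A$ is
odd, and it anticommutes with $\Lambda$. It exchanges $N_+$ and $N_-$, which thus have
the same nonzero dimension. By von Neumann's theorem \cite{rs}, which holds equally
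over the reals, each isometry $V$ of $N_+$ onto $N_-$ defines a skew-adjoint extension
$\Lambda_V$. Its Cayley transform $(\Lambda_V+1)(\Lambda_V-1)^{-1}$ equals $V$ on
$N_+$ and does not depend on $V$ on $N_+^\perp$. The choices $V$ and $-V$ give
different groups, and hence different solutions by Lemma~\ref{l:stat}. The statement
on $e^{\lambda A}$ is proved in the appendix.
\end{proof}

Eqn.~(\ref{flux}) shows the mechanism. At a level where the number of microstates
changes, the orthogonal dynamics has a flux of norm, and a boundary condition is needed
that the microscopic dynamics does not supply. The example also shows that the parity
condition on $A$ in Theorem~\ref{t:eq} cannot be dropped. The microcanonical ensemble
is not essential. For a smooth rotation-invariant density on an annulus, with $A$ the
same function of the angle, the functions of $\theta$ alone form a reducing subspace on
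which $\Lambda$ is the operator just studied.

\subsection*{Summary}

We have extended the non-stationary GLE of ref.~\cite{mvs17} from a linear projection
to the projection onto all functions of the observable. The resulting equation of
motion, eqn.~(\ref{gle}), has the mean velocity as its drift and a fluctuating force
of zero conditional mean. Its kernel obeys the FDT (\ref{fdt}). The equation always
exists. It is unique for the driven systems of Theorem~\ref{t:neq} and for the
equilibrium systems of Theorem~\ref{t:eq}, and in these cases eqn.~(\ref{volt})
constructs it from trajectory data. Without further assumptions it is not unique, even
for a harmonic oscillator and even among unitary orthogonal dynamics.

In Theorems~\ref{t:ex} and \ref{t:eq} the kernel is only shown to be a distribution,
and the memory term is a mean-square limit. We have not proved uniqueness for singular
potentials out of equilibrium, or for singular potentials with resolved momenta.

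\subsection*{Appendix}

\subsubsection*{Smooth solutions of the skew-symmetric equation}

The following lemma adapts the commutator estimates of Friedrichs and Nelson
\cite{friedrichs,rs} to coefficients that are integral operators in $y$. Call such an
operator, acting at fixed $x$, \emph{admissible} if its kernel $K_\tau(x,y,y')$ is
continuous in $\tau$ and if the kernel and each of its $x$-derivatives are Schwartz
functions of $(y,y')$, uniformly in $x$ and $\tau$.

\begin{lemma}\label{l:hyp}
Let $F$ be as in Theorem~\ref{t:neq}, and let
$\mathcal L_\tau=-F\cdot\nabla-\frac12\nabla\cdot F+B_\tau$. Suppose $B_\tau$ is
skew-symmetric on $\Ss$ and is a finite sum of terms $K\partial_{x_j}$ and $r(x)K$
with admissible $K$. For every $t$ and $\psi_t\in\Ss$, the equation
$\partial_\tau\psi=\mathcal L_\tau\psi$ has exactly one solution in $C^1([0,T];\Ss)$.
The solution conserves the $L^2$ norm and depends continuously on $(t,\psi_t)$.
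\end{lemma}

\begin{proof}
Let $\mathcal R$ be the set of all derivatives $\partial_{z_l}$ and all
multiplications by non-periodic coordinates $z_l$. Let $\|\psi\|_m$ be the sum of the
norms $\|R_1\cdots R_i\psi\|$ with $i\le m$ and $R_1,\dots,R_i\in\mathcal R$.

Every iterated commutator of $\mathcal L_\tau$ with one or more elements of
$\mathcal R$ is bounded from $\|\cdot\|_1$ to $L^2$, uniformly in $\tau$. For the
transport part, such a commutator is a first-order operator with bounded leading
coefficients and a zeroth-order coefficient of at most linear growth. For $B_\tau$,
commuting with $\partial_x$, $\partial_y$ or $y$ replaces a kernel by its
$x$-derivative, by $(\partial_y+\partial_{y'})K$ or by $(y-y')K$. Commuting with $x_j$
can only remove a derivative $\partial_{x_j}$. The form of the terms is thus
preserved. The Leibniz rule now gives
$\|[R_1\cdots R_m,\mathcal L_\tau]\psi\|\le C_m\|\psi\|_m$. In particular,
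$\|\mathcal L_\tau\psi\|_m\le C'_m\|\psi\|_{m+2}$.

The oscillator $N=1-\Delta+|z|^2$ has compact resolvent and eigenfunctions in $\Ss$.
The norm $\|N^k\psi\|$ is equivalent to $\|\psi\|_{2k}$, and these norms define the
topology of $\Ss$. Let $\Pi_n$ project onto the first $n$ eigenfunctions, and solve
$\dot\psi_n=\Pi_n\mathcal L_\tau\psi_n$ with datum $\Pi_n\psi_t$. Since $\Pi_n$
commutes with $N$ and $\mathcal L_\tau$ is skew-symmetric,
\begin{equation}
\Big|\frac{d}{d\tau}\|N^k\psi_n\|^2\Big|
=2\big|(N^k\psi_n,[N^k,\mathcal L_\tau]\psi_n)\big|\le C''_k\|N^k\psi_n\|^2 .
\end{equation}
The $\psi_n$ and their time derivatives are thus bounded in $\Ss$. By the
Arzel\`a--Ascoli theorem, a subsequence converges in $C([0,T];\Ss)$, and the limit
solves the equation. Skew-symmetry gives conservation of the norm, and hence
uniqueness. The estimate above gives continuity in $\psi_t$, uniformly in $t$ and
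$\tau$. A change of $t$ by $\delta$ amounts to a change of the datum by $O(\delta)$ in
every norm, which gives continuity in $t$.
\end{proof}

\subsubsection*{Proof of Lemma~\ref{l:dense}}

For coordinate projections, similar statements are proved in refs.~\cite{ghk,w1}. Cover
the open set with countably many charts $X_k\times Y_k$ in which $A$ is the coordinate
$x$, and let $\mu_k(x,y)>0$ be the density in the chart. Smooth functions of compact
support in a chart lie in $\Dom L$. For such a function $\varphi$, put
$\hat\varphi(x)=\int\varphi\mu_k\,dy$. A finite sum of these functions lies in $Q\Hs$
if the sum of the $\hat\varphi$ vanishes. Fix $\beta_k\in C_c^\infty(Y_k)$ with
integral one, taking $\beta_k=1$ if $Y_k$ is a point. For $f\in C^\infty_c(X_k)$, the
function $E_kf=f\beta_k/\mu_k$ has $\widehat{E_kf}=f$.

Let $w\in Q\Hs$ be orthogonal to $\Dom\Lambda$, and put $w_k(x)=\int w\beta_k\,dy$.
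Orthogonality to $\varphi-E_k\hat\varphi$ gives $\av{w\varphi}=\av{w_k(A)\varphi}$, so
$w=w_k(A)$ in the $k$-th chart. Orthogonality to $E_kf-E_lf$ gives $w_k=w_l$ almost
everywhere on $X_k\cap X_l$. Hence $w$ is a function of $A$, and so $w=0$.\qed

\subsubsection*{Proof of Lemma~\ref{l:stat}}

Put $w'=U_{-t}w$ and $v_\tau=e^{(t-\tau)\tilde\Lambda}w'$. For a test curve $\varphi$,
let $h_\tau=U_{-\tau}\varphi_\tau\in Q\Hs$ and $k_\tau=U_{-\tau}\dot\varphi_\tau$. For
$\psi\in\Dom L$ we have $\frac d{d\tau}\av{h\psi}=\av{k\psi}+\av{h\,L\psi}$. Mollify
$h$ and $k$ in time, on a compact subinterval of $(0,t)$. Since $L$ is skew-adjoint,
the mollified curve $h^\delta$ lies in $\Dom L\cap Q\Hs$ and satisfies
$\dot h^\delta+Lh^\delta=k^\delta$. Therefore
\[
\frac d{d\tau}\av{vh^\delta}=\av{v\,(\dot h^\delta+\Lambda h^\delta)}=\av{vk^\delta}.
\]
Integrate, remove the mollification, and let the subinterval exhaust $(0,t)$. This
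yields eqn.~(\ref{weak}) for $u_\tau=U_\tau v_\tau$, and (i) is clear.

Now let $\bar\Lambda$ be skew-adjoint, let $u$ be any solution, and put
$v_\tau=U_{-\tau}u_\tau$. The test curves $\zeta(\tau)U_\tau k$ with $k\in\Dom\Lambda$
give
\begin{equation}
\zeta(t)\av{w'k}=\zeta(0)\av{v_0k}
+\int_0^t\av{v_\tau(\dot\zeta k+\zeta\Lambda k)}\,d\tau .
\end{equation}
This extends by continuity to $k\in\Dom\bar\Lambda$. Take $k$ in the range of the
spectral projector $E_n$ of $-\bar\Lambda^2$ for the interval $[0,n]$. Then $E_nv$
solves the linear equation $\dot y=-\bar\Lambda E_ny$, whose generator is bounded,
with end value $E_nw'$. Letting $n\to\infty$ gives
$v_\tau=e^{(t-\tau)\bar\Lambda}w'$.\qed

\subsubsection*{Different fluctuating forces in Theorem~\ref{t:no}}

For the observable $e^{\lambda A}$ the mean velocity vanishes by eqn.~(\ref{fibre}),
so $\xi_0=\lambda e^{\lambda A}A'$. Fix $0\ne n\in N_+$. We claim that the entire
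function $\lambda\mapsto\av{n\,e^{\lambda A}A'}$ is not identically zero.

Suppose it is. Then $\av{nf(A)A'}=0$ for all polynomials $f$, and hence for all
continuous $f$. This means
\begin{equation}\label{sign}
\sum_{\theta:\,A(\theta)=a}n(\theta)\operatorname{sgn}A'(\theta)=0
\qquad\text{for almost all }a .
\end{equation}
On levels with two points, eqns.~(\ref{fibre}) and (\ref{sign}) give $n=0$. Next, let
$\varphi$ be smooth and supported away from the critical levels. Then $P\varphi=f(A)$
with smooth $f$, and $\varphi-f(A)\in\Dom\Lambda$. Testing $\Lambda^*n=n$ with this
function gives $\av{n\varphi'}=\av{n\varphi}$. So $n=C_ie^{-\theta}$ on the four arcs
of $\{|A|<a_c\}$, which we number by the zeros $0,2\pi/3,\pi,4\pi/3$ they contain.

As $a\to\pm a_c$, two of the weights in eqn.~(\ref{fibre}) diverge, and their ratio
tends to one. This forces $C_2=-C_3=C_4$. At $a=0$ the slopes are
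$\frac32,-\frac34,\frac12,-\frac34$, and eqns.~(\ref{sign}) and (\ref{fibre}) become
\begin{align*}
C_1+C_3\big(e^{-2\pi/3}+e^{-\pi}+e^{-4\pi/3}\big)&=0,\\
\tfrac23C_1+C_3\big(-\tfrac43e^{-2\pi/3}+2e^{-\pi}-\tfrac43e^{-4\pi/3}\big)&=0 .
\end{align*}
Eliminating $C_1$ leaves $C_3\,(\frac43e^{-\pi}-2e^{-2\pi/3}-2e^{-4\pi/3})=0$. The
bracket is negative, so all $C_i$ vanish. Then $n=0$, a contradiction that proves the
claim.

The reflection $\theta\mapsto-\theta$ gives the same conclusion for $N_-$. For
$\lambda$ outside a discrete set, the projections $\xi_\pm$ of $\xi_0$ onto $N_\pm$
are therefore both nonzero. Choose $V$ with $\av{\xi_-\,V\xi_+}\ne0$. The Cayley
transform of $\Lambda_V$ equals $1-2\int_0^\infty e^{-t}e^{t\Lambda_V}dt$, so
\begin{equation}
\int_0^\infty e^{-t}\big[\av{\xi_0\,e^{t\Lambda_V}\xi_0}
-\av{\xi_0\,e^{t\Lambda_{-V}}\xi_0}\big]\,dt=-\av{\xi_-\,V\xi_+}\ne0 .
\end{equation}
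The two fluctuating forces thus have different autocorrelation functions.\qed

\end{document}
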